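\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\newcommand{\cO}{{\cal O}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\bF}{{\bf F}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\per}{per}
\begin{document}
\numberwithin{equation}{section}

\begin{titlepage}
\vspace*{0.5cm}
\begin{center}
{\Large\bf Diagonal form-factors and finite volume expectation values in non-diagonally scattering theories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1.5cm}
\begin{abstract}
We prove from the form-factor axioms that the symmetric diagonal limit of form-factors is finite in non-diagonally scattering theories, for any local operator, any number of particles and any eigenvector of the transfer matrix. From the standard assumptions of the finite volume formalism we then derive the Bethe-Yang limit of the expectation values. It is a sum of principal minors of the Gaudin-matrix, weighted by connected form-factors which are polarized with the eigenvector of the whole state. For the trace of the stress energy tensor $\Theta$ and the $U(1)$ current of the sine-Gordon model we evaluate this sum for all particle numbers and recover the results of the nonlinear integral equation. Our formula differs from the one conjectured by P\'almai and Tak\'acs, and we show by explicit counterexamples that their conjecture is false. It fails for $\Theta$ at every particle number $n\geq4$, and for an operator which is odd under charge conjugation already at $n=3$.
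\end{abstract}
\end{titlepage}

\section{Introduction}\label{intro}

Matrix elements of local operators in finite volume connect the bootstrap solution of an integrable field theory with many of its applications, such as heavy-heavy-light 3-point functions in AdS/CFT \cite{BJW} and thermal correlation functions \cite{PT10}. Their large volume expansion contains powers of the inverse volume and exponentially small terms. Dropping the latter defines the Bethe-Yang limit.

For purely elastic scattering this limit is well understood. Non-diagonal matrix elements are infinite volume form-factors divided by the square roots of the densities of states \cite{PT08a}. Diagonal ones are density weighted sums of symmetric or connected diagonal form-factors \cite{Saleur,PT08b}. Bajnok and Wu \cite{BW} derived the second statement from the first, using the cluster property.

For non-diagonal scattering the first statement carries over \cite{FPT}, while the analogue of the second was conjectured by P\'almai and Tak\'acs \cite{PaT}. They tested it numerically on 2-particle soliton-antisoliton states of the sine-Gordon model, and further support at the same particle number came from \cite{BT}. The strongest test is due to Heged\H us \cite{H19}. He obtained the expectation values of $\Theta$ and $J_\mu$ in all states from the nonlinear integral equation (NLIE), and found agreement with the conjecture up to 3 particles, after correcting the definition of the polarized form-factors. He left two problems open: whether the symmetric diagonal form-factors in the conjecture are finite at all, and whether the ordering of the rapidities is treated correctly beyond 3 particles.

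Later results on expectation values rest on a microscopic Bethe Ansatz. The fermionic basis gives exact formulas for sine-Gordon excited states \cite{H19b}, which were compared with the form-factor expansion in the pure soliton sector. For $\mathfrak{gl}(2|1)$ and $\mathfrak{gl}(3)$ models an expansion theorem was proved in terms of off-shell Bethe vectors \cite{HPP}, and formulas for a class of operators of the XXZ chain were recently given in \cite{Fukai}. To our knowledge neither the conjecture nor the two problems have been settled.

In this paper we settle them. Our results are the following.
\begin{itemize}
\item The symmetric diagonal limit is always finite. The proof uses only the exchange and kinematical singularity axioms, and applies to any unitary factorized S-matrix.
\item The Bethe-Yang limit of the expectation value of a local operator is given by (\ref{main}), which does not depend on the ordering of the rapidities. The derivation uses two physical assumptions and a genericity condition, stated in section \ref{input}.
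\item For $\Theta$ and $J_\mu$, (\ref{main}) agrees with the NLIE results of \cite{H19} for any number of solitons and antisolitons.
\item The conjecture of \cite{PaT} is false. The counterexamples do not rely on the assumptions of section \ref{input}.
\end{itemize}

The paper is organized as follows. Sections \ref{model} and \ref{ff} introduce the transfer matrix and the form-factors, and section \ref{conj} recalls the conjecture. Finiteness is proved in section \ref{symm}, and the formula for expectation values is derived in section \ref{fv}. It is applied to $\Theta$ and $J_\mu$ in section \ref{curr} and compared with the conjecture in section \ref{check}. Sections \ref{comm} and \ref{sum} contain comments and conclusions. Two appendices collect determinant identities and Bethe Ansatz formulas.

\section{The model and the transfer matrix}\label{model}

We consider a multiplet $V$ of particles of mass $\cM$ in volume $L$, and put $\ell=\cM L$. The S-matrix $S(\theta)$ acts on $V\otimes V$. It is analytic and unitary for real $\theta$, and obeys the Yang-Baxter equation and $S_{jk}(\theta)S_{kj}(-\theta)=1$. The general results use no other property of it. They extend to several multiplets by giving each particle its own space and mass.

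Our example is the sine-Gordon model \cite{ZZ} in the repulsive regime $p>1$, with the conventions of \cite{H19}. On the states $++$ and $--$ the S-matrix is $S_0(\theta)=-e^{i\chi(\theta)}$, with $\chi(0)=0$, and we write $G=\chi'$. On the span of $+-$ and $-+$ it is
\begin{equation}\label{SG}
S_0\begin{pmatrix}B_0&C_0\\C_0&B_0\end{pmatrix},\qquad
B_0(\theta)=\frac{\sinh\frac{\theta}{p}}{\sinh\frac{i\pi-\theta}{p}},\qquad
C_0(\theta)=\frac{\sinh\frac{i\pi}{p}}{\sinh\frac{i\pi-\theta}{p}}.
\end{equation}

Let $N=\{1,\dots,n\}$ label particles with distinct real rapidities $\theta=(\theta_1,\dots,\theta_n)$. The $j$th factor of $V^{\otimes n}$ always belongs to particle $j$, and $S_{jk}$ stands for $S_{jk}(\theta_{jk})$ with $\theta_{jk}=\theta_j-\theta_k$. To each ordering $w$ of $N$ we assign a unitary operator $U_w(\theta)$ by
\begin{equation}\label{U}
U_{12\dots n}=1,\qquad U_{\dots kj\dots}=S_{jk}\,U_{\dots jk\dots}.
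\end{equation}
The Yang-Baxter equation and unitarity make this definition consistent. The operator $T_k(\theta)$ which takes particle $k$ through all the others is defined by
\begin{equation}\label{T}
U_{wk}=U_{kw}\,T_k,\qquad\text{that is}\qquad T_k=S_{k,k-1}\cdots S_{k1}\,S_{kn}\cdots S_{k,k+1}.
\end{equation}
Here $w$ is any ordering of $N\setminus k$, since a change of $w$ multiplies $U_{wk}$ and $U_{kw}$ by the same factor from the left. The $T_k$ commute. Indeed, $U_{wjk}=U_{jkw}T_jT_k$ and $U_{wkj}=U_{kjw}T_kT_j$, and by (\ref{U}) the second relation is $S_{jk}U_{wjk}=S_{jk}U_{jkw}T_kT_j$.

In the sine-Gordon model $-T_k$ is the soliton transfer matrix at spectral parameter $\theta_k$. Our operators act from the lower to the upper indices of \cite{H19}, so our eigenvectors are the left eigenvectors whose use was proposed there.

Let $\Psi$ be a common unit eigenvector, $T_k\Psi=\Lambda_k\Psi$. Away from level crossings it can be chosen real analytic in $\theta$, and we call such a family a branch. The states of a branch are quantized by the Bethe-Yang equations
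\begin{equation}\label{BY}
Q_j(\theta)\equiv\ell\sinh\theta_j-i\log\Lambda_j(\theta)=2\pi I_j .
\end{equation}
It will not matter whether the $I_j$ are integers or half-integers. The $\Lambda_j$ depend only on rapidity differences, so the Gaudin-matrix $\Phi_{jk}=\partial Q_j/\partial\theta_k$ is
\begin{equation}\label{Phi}
\Phi_{jj}=z_j+\sum_{k\neq j}\varphi_{jk},\qquad \Phi_{jk}=-\varphi_{jk}=-i\,\partial_k\log\Lambda_j\quad(j\neq k),
\end{equation}
with $z_j=\ell\cosh\theta_j$. The density of states is $\rho=\det\Phi$.

In the operator $U_{jkw}T_jU_{jkw}^{-1}$ only the rightmost factor $S_{jk}$ depends on $\theta_k$. First order perturbation theory therefore gives
\begin{equation}\label{HF}
\varphi_{jk}=\big\langle U_{jkw}\Psi,\ \hat\varphi_{jk}\,U_{jkw}\Psi\big\rangle,\qquad \hat\varphi_{jk}=-iS_{jk}^{-1}S_{jk}'.
\end{equation}
Unitarity gives $\hat\varphi_{kj}=S_{jk}\hat\varphi_{jk}S_{jk}^{-1}$, hence $\varphi_{jk}=\varphi_{kj}$. Note that $\varphi_{jk}$ depends on the whole state, and not only on $\theta_{jk}$.

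\section{Form-factors near the diagonal}\label{ff}

Let $\cO$ be an operator with vanishing mutual locality index, and put $\theta'=\theta+\ep$. For a sequence $w=(w_1\dots w_m)$ of distinct labels let $F_w$ be the operator with matrix elements
\begin{equation}
(F_w)^{b_1\dots b_m}_{a_1\dots a_m}=F^{\cO}_{\bar b_m\dots\bar b_1a_1\dots a_m}(\theta'_{w_m}+i\pi,\dots,\theta'_{w_1}+i\pi,\theta_{w_1},\dots,\theta_{w_m})
\end{equation}
on the factors $w_1,\dots,w_m$. It acts as the identity on the remaining factors. We need three consequences of the form-factor axioms \cite{Smirnov}, which are written in index notation in sections 5 and 7 of \cite{H19}.

\medskip\noindent
I. Analyticity: $\ep_{w_1}\cdots\ep_{w_m}F_w$ is holomorphic in $(\theta,\ep)$ near $\ep=0$.

\noindent
II. Exchange:
\begin{equation}\label{ex}
F_{\dots jk\dots}=S_{jk}(\theta'_{jk})^{-1}\,F_{\dots kj\dots}\,S_{jk}(\theta_{jk}).
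\end{equation}
III. Kinematical singularity:
\begin{equation}\label{kin}
\Res_{\ep_k=0}F_{kw}=i\big[F_w-X(\theta')^{-1}F_w\,X(\theta)\big],\qquad X=S_{kw_m}\cdots S_{kw_1}.
\end{equation}

For $A\subset N$ let $\bar A=N\setminus A$, and let $\ep_A$ be the vector $\ep$ with the components outside $A$ set to zero. We embed the form-factor of the particles $A$ into the $n$-particle space by
\begin{equation}\label{FA}
\bF_A(\ep_A)=U_{\bar ww}(\theta+\ep_A)^{-1}\,F_w\,U_{\bar ww}(\theta),
\end{equation}
where $w$ and $\bar w$ are orderings of $A$ and $\bar A$. By (\ref{ex}) this does not depend on $w$. It does not depend on $\bar w$ either, because the S-matrices among the particles of $\bar A$ are the same on the two sides and commute with $F_w$.

These operators are the coefficients of the disconnected terms in the crossing relation \cite{Smirnov}. For $\theta_1>\dots>\theta_n$ and small real $\ep$ that relation reads
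\begin{equation}\label{cross}
\langle\theta+\ep|\cO|\theta\rangle=\sum_{A\subset N}\ \prod_{j\in\bar A}2\pi\delta(\ep_j)\ \bF_A(\ep_A-i0).
\end{equation}

Next we compute the residue of $\bF_A$ at $\ep_k=0$, ordering $A$ as $kw$. The first term of (\ref{kin}) gives $\bF_{A\setminus k}$, with its complement ordered as $\bar wk$. In the second term we use
\[
X\,U_{\bar wkw}=U_{\bar wwk}=U_{k\bar ww}T_k .
\]
This produces $\bF_{A\setminus k}$ again, now with the complement ordered as $k\bar w$. Hence
\begin{equation}\label{res}
\Res_{\ep_k=0}\bF_A=Y_k(\ep_{A\setminus k})\,\bF_{A\setminus k},\qquad
Y_k(\ep)Z\equiv i\big[Z-T_k(\theta+\ep)^{-1}Z\,T_k(\theta)\big].
\end{equation}
The important feature of (\ref{res}) is that $T_k$ is the operator of all $n$ particles, whatever the subset $A$ is. Consequently the same commuting maps $Y_1(\ep),\dots,Y_n(\ep)$ govern the poles at every level of the recursion.

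\section{The P\'almai-Tak\'acs conjecture}\label{conj}

The conjecture uses the eigenvectors $\Psi^{(q)}_A$ and $\Psi^{(t)}_{\bar A}$ of the transfer matrices of the isolated subsystems $A$ and $\bar A$. Let $\rho^{(t)}(\bar A)$ be the density of the second subsystem, and let
\begin{equation}\label{Fsq}
F^{(q)}(A)=\lim_{\ep_j=\ep\to0}\big\langle\Psi_A^{(q)},F_w\Psi_A^{(q)}\big\rangle
\end{equation}
be the symmetric diagonal form-factor of the first. With branching coefficients defined by $\Psi=\sum_{q,t}C_{qt}(A)\,\Psi^{(q)}_A\otimes\Psi^{(t)}_{\bar A}$, the conjectured Bethe-Yang limit is \cite{PaT,H19}
\begin{equation}\label{PT}
\langle\cO\rangle_{PT}=\frac1\rho\sum_{A\subset N}\sum_{q,t}|C_{qt}(A)|^2\,F^{(q)}(A)\,\rho^{(t)}(\bar A).
\end{equation}

We examine two readings of this formula. In reading (a), which is that of \cite{H19}, $\Psi$ itself is decomposed and each subset inherits the order of $N$. In reading (b) one first gathers the two subsets into blocks and decomposes $U_{\bar ww}\Psi$. The second reading is the natural way to remove the dependence on the ordering.

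\section{Symmetric diagonal form-factors}\label{symm}

\subsection{Separating the kinematical poles}

The following lemma is a matrix valued and all-order version of the expansion in graphs used for purely elastic scattering in \cite{PT08b}. All functions in it live on a product of discs or rectangles around $\ep=0$.

\medskip\noindent
{\bf Lemma.} \emph{For each $A\subset N$ let $f_A(\ep_A)$ take values in a finite dimensional vector space, with $f_A\prod_{j\in A}\ep_j$ holomorphic. Let $y_k(\ep)$ be holomorphic linear maps of this space which commute at each $\ep$, and suppose that}
\[
\Res_{\ep_k=0}f_A=y_k(\ep_{A\setminus k})f_{A\setminus k}\qquad(k\in A).
\]
\emph{Then there are unique holomorphic functions $c_D(\ep_D)$ such that for all $A$}
\begin{equation}\label{dec}
f_A=\sum_{D\subset A}\Big(\prod_{k\in A\setminus D}\frac{y_k(\ep_A)}{\ep_k}\Big)c_D(\ep_D).
\end{equation}

\noindent
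{\bf Proof.} Equation (\ref{dec}) determines $c_A$ recursively, starting from $c_\emptyset=f_\emptyset$. Assume that $c_D$ is holomorphic for all proper subsets $D$ of $A$. Among these subsets only those with $k\notin D$ give a pole at $\ep_k=0$. Since the $y$'s commute, the sum of their residues is
\[
y_k(\ep_{A\setminus k})\sum_{D\subset A\setminus k}\Big(\prod_{l\in (A\setminus k)\setminus D}\frac{y_l(\ep_{A\setminus k})}{\ep_l}\Big)c_D=y_k(\ep_{A\setminus k})f_{A\setminus k}.
\]
This is the residue of $f_A$. The holomorphic function $c_A\prod_{j\in A}\ep_j$ thus vanishes on each hyperplane $\ep_k=0$, $k\in A$. It is therefore divisible by $\prod_{j\in A}\ep_j$, and $c_A$ is holomorphic. $\square$

\subsection{Finiteness of the symmetric limit}

By (\ref{res}) the lemma applies to $f_A=\bF_A$ and $y_k=Y_k$. Call the resulting holomorphic matrices ${\bf C}_D$, and take $A=N$ and $\ep_1=\dots=\ep_n=\ep$. A common shift of the rapidities does not change $T_k$. So for common eigenvectors $\Psi,\Psi'$ with eigenvalues $\Lambda_k,\Lambda'_k$, and for any matrix $Z$,
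\[
\langle\Psi',(Y_kZ)\Psi\rangle=i\,(1-\Lambda_k/\Lambda'_k)\,\langle\Psi',Z\Psi\rangle .
\]
Inserting this into (\ref{dec}) gives the exact relation
\begin{equation}\label{fin}
\langle\Psi',F_{1\dots n}\Psi\rangle=\sum_{D\subset N}\ \prod_{k\notin D}\frac{i\,(1-\Lambda_k/\Lambda_k')}{\ep}\ \langle\Psi',{\bf C}_D\Psi\rangle .
\end{equation}
If the two sets of eigenvalues agree, only $D=N$ contributes. This proves our first result.

\medskip\noindent
\emph{For any distinct real rapidities and any common eigenvector $\Psi$ of the $T_k$, the symmetric diagonal limit exists and equals $\langle\Psi,{\bf C}_N(0)\Psi\rangle$. Between different eigenvectors the order of the pole in $\ep$ is at most the number of indices $k$ with $\Lambda_k\neq\Lambda'_k$.}

\medskip
The proof does not require the spectrum to be non-degenerate. Since ${\bf C}_N$ is also holomorphic in $\theta$, the limit is bounded on compact sets of distinct rapidities.

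\subsection{Form-factors of a subset of the particles}

Fix a branch $\Psi(\theta)$, and let $\bar\Psi(\theta')$ be the holomorphic continuation of $\Psi(\theta')^\dagger$ from real $\theta'$. We define the scalar functions
\begin{equation}\label{fA}
f_A(\ep_A)=\bar\Psi(\theta+\ep_A)\,\bF_A(\ep_A)\,\Psi(\theta),\qquad
\delta_k(\ep)=-i\log\frac{\Lambda_k(\theta+\ep)}{\Lambda_k(\theta)} .
\end{equation}
Equation (\ref{res}) then loses its matrix structure:
\begin{equation}\label{sres}
\Res_{\ep_k=0}f_A=i\big(1-e^{-i\delta_k(\ep_{A\setminus k})}\big)f_{A\setminus k}.
\end{equation}
By (\ref{Phi}), $\delta_k=\sum_{l\neq k}\varphi_{kl}(\ep_k-\ep_l)+O(\ep^2)$. The lemma therefore shows that the Laurent series of $f_A$ has no terms of negative total degree. Its part $f^0_A$ of degree zero satisfies
\begin{equation}\label{res0}
\Res_{\ep_k=0}f^0_A=\Big(\sum_{l\in A\setminus k}\varphi_{kl}\,\ep_l\Big)f^0_{A\setminus k}.
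\end{equation}
We define the connected and the symmetric form-factor of the subset $A$ in the state $\Psi$ by
\begin{equation}\label{Fcs}
F^c_A(\Psi)=\text{constant term of }f^0_A,\qquad F^s_A(\Psi)=f^0_A(1,\dots,1).
\end{equation}
They are finite and independent of $L$. They are also independent of the phase chosen for $\Psi(\theta)$, since a change of phase multiplies $f_A$ by $1+O(\ep)$. They involve only the $2|A|$-particle form-factor of $\cO$, but they are polarized with the eigenvector of all $n$ particles.

\section{Finite volume expectation values}\label{fv}

\subsection{The physical input}\label{input}

Let $\theta$ solve (\ref{BY}) and stay in a compact set of distinct rapidities, away from level crossings, as $\ell\to\infty$. The symbol $\simeq$ denotes equality up to $O(e^{-c\ell})$ for some $c>0$, uniformly on this set.

Near $\ep=0$ we use the coordinates $x_j=\sinh(\theta_j+\ep_j)-\sinh\theta_j$, and we put
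\begin{equation}
u_j=Q_j(\theta+\ep)-Q_j(\theta)=\ell x_j+\delta_j .
\end{equation}
Choose $0<r\leq1$, independent of $\ell$, such that for $|\text{Re}\,x_j|,|\text{Im}\,x_j|\leq3r$ the functions $\ep_j$, $\delta_j$ and $f_A\prod_{j\in A}\ep_j$ are holomorphic and $|\delta_j|\leq1$. Choose $b\in[r,2r]$ such that $\ell b$ is an odd multiple of $\pi$. We consider the wave packet
\begin{equation}
|h\rangle=\int_{|x_j|\leq b}\frac{d^n\ep}{(2\pi)^n}\,h(\ep)\,|\theta+\ep,\Psi(\theta+\ep)\rangle,\qquad h=\exp\Big(-\ell\sum_jx_j^2\Big).
\end{equation}
It is centered at the position of the operator, and its spatial width $\sqrt\ell/\cM$ is much smaller than $L$. Below, sums over $\theta'$ run over the solutions of (\ref{BY}) in the same branch with $|x_j|\leq b$, and $\rho'=\rho(\theta')$.

We make two assumptions. The first is the known formula for non-diagonal matrix elements \cite{PT08a,FPT}:
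\begin{equation}\label{V1}
{}_L\langle\theta'|\cO|\theta\rangle_L\simeq\frac{f_N(\theta'-\theta)}{\sqrt{\rho\rho'}}\qquad\text{if }\theta'_j\neq\theta_j\text{ for all }j.
\end{equation}
The second is that a localized packet feels the volume only through the normalization of the states:
\begin{equation}\label{V2}
\sum_{\theta'}\frac{h(\theta'-\theta)}{\sqrt{\rho'}}\ {}_L\langle\theta'|\cO|\theta\rangle_L\simeq\frac{\langle h|\cO|\theta,\Psi\rangle}{\sqrt\rho}.
\end{equation}
Both express that finite size effects on localized processes are exponentially small, which is the premise of \cite{PT08a}. The phases of the finite volume states are chosen so that they hold.

We also impose a genericity condition: no $\theta'\neq\theta$ in the sum has a component in common with $\theta$. Then the expectation value is the only unknown in (\ref{V2}), and it remains to compute the right hand side.

\subsection{A summation formula}

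We trade integrals for sums by multidimensional residues, a device used for thermal correlators in \cite{PT10}. By (\ref{cross}),
\begin{equation}\label{hint}
\langle h|\cO|\theta,\Psi\rangle=\sum_{A\subset N}\int_{|x_j|\leq b}\frac{d^A\ep}{(2\pi)^{|A|}}\,h(\ep_A)\,f_A(\ep_A-i0).
\end{equation}
Let $\eta=r/(2n)$. Let $\Gamma$ be the counterclockwise boundary of the rectangle $|\text{Re}\,x|\leq b$, $|\text{Im}\,x|\leq\eta$. Each integration in (\ref{hint}) can be deformed to the lower half of $\Gamma$.

Consider the factor $(1-e^{-iu_j})^{-1}$ on $\Gamma$. It is $1+O(e^{-\ell\eta})$ on the lower side and $O(e^{-\ell\eta})$ on the upper side. On the vertical sides $\text{Re}\,e^{-iu_j}<0$, so its modulus is at most 1. These estimates use only $|\delta_j|\leq1$, and hold wherever the other variables lie in the rectangle.

On products of the contours $\Gamma$ the function $f_A$ is bounded, and $|h|\leq e^{n\ell\eta^2}\leq e^{\ell\eta/2}$. If one variable lies on a vertical side, then $|h|\leq e^{-\ell r^2+n\ell\eta^2}\leq e^{-3\ell r^2/4}$. It follows that
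\begin{equation}\label{hcont}
\langle h|\cO|\theta,\Psi\rangle\simeq\sum_{A\subset N}\oint_{\Gamma^A}\frac{d^A\ep}{(2\pi)^{|A|}}\,\frac{h\,f_A}{\prod_{j\in A}(1-e^{-iu_j(\ep_A)})}.
\end{equation}

At $\ep_k=0$ we have $u_k=\delta_k$. So by (\ref{sres}) the lemma also applies with $y_k=i(1-e^{-iu_k})$, and yields holomorphic, $\ell$-dependent functions $\cN_D$ with
\begin{equation}\label{ND}
f_A=\sum_{D\subset A}\cN_D(\ep_D)\prod_{k\in A\setminus D}\frac{i\,(1-e^{-iu_k(\ep_A)})}{\ep_k}.
\end{equation}
Insert this into (\ref{hcont}). For $k\in A\setminus D$ the denominator cancels, and the only singularity in $\ep_k$ is the factor $i/\ep_k$. The $\ep_k$ integral gives $-1$ and sets $\ep_k=0$. The term labelled by $(A,D)$ is therefore $(-1)^{|A\setminus D|}$ times a quantity which depends only on $D$. Summing over $A\supset D$ cancels everything except $D=N$:
\begin{equation}
\langle h|\cO|\theta,\Psi\rangle\simeq\oint_{\Gamma^n}\frac{d^n\ep}{(2\pi)^n}\,\frac{h\,\cN_N}{\prod_j(1-e^{-iu_j})}.
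\end{equation}

For large $\ell$ the map $x\mapsto u/\ell$ differs from the identity by $O(1/\ell)$. It is thus biholomorphic, and real $u$ corresponds to real $x$. We change variables to $u$, with Jacobian $1/\rho(\theta+\ep)$. The integration cycle $u_j=\ell x_j+\delta_j$ can be deformed to $u_j\in\ell\,\Gamma$ by scaling the $\delta_j$ to zero, and no pole is met because $|\delta_j|\leq1$. Taking the residues at $u_j\in2\pi{\mathbb Z}$ one variable at a time, we obtain
\begin{equation}\label{sumf}
\langle h|\cO|\theta,\Psi\rangle\simeq\sum_{\theta'}\frac{h(\theta'-\theta)\,\cN_N(\theta'-\theta)}{\rho'} .
\end{equation}
This formula follows from the axioms alone.

\subsection{The diagonal term}

At a solution $\theta'$ of (\ref{BY}) with all $\ep_j\neq0$, every term of (\ref{ND}) with $D\neq A=N$ vanishes, so that $\cN_N=f_N$. By (\ref{V1}), the terms $\theta'\neq\theta$ of (\ref{sumf}) therefore match those of (\ref{V2}). There are $O(\ell^n)$ of them, so the total error is still exponentially small. The remaining terms must agree as well:
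\[
{}_L\langle\theta|\cO|\theta\rangle_L\simeq\cN_N(0)/\rho .
\]
To find $\cN_N(0)$ we take the part of degree zero of (\ref{ND}),
\begin{equation}\label{N0}
f^0_A=\sum_{D\subset A}\cN_D(0)\prod_{k\in A\setminus D}\frac{-(\Phi\ep_A)_k}{\ep_k}.
\end{equation}
This triangular system is inverted in appendix \ref{appA}. The result is
\begin{equation}\label{main}
\boxed{\ {}_L\langle\theta|\cO|\theta\rangle_L\simeq\frac1\rho\sum_{A\subset N}F^c_A(\Psi)\,\det\Phi_{\bar A}=\frac1\rho\sum_{A\subset N}F^s_A(\Psi)\,\rho_{\bar A}(\Psi).\ }
\end{equation}
Here $\Phi_{\bar A}$ is the principal submatrix of $\Phi$ on $\bar A$. The quantity $\rho_{\bar A}(\Psi)$ is the determinant of the matrix (\ref{Phi}) with all indices, including the summed one, restricted to $\bar A$. In both cases the $\varphi_{jk}$ are those of the $n$-particle state. For purely elastic scattering (\ref{main}) reduces to the formulas of \cite{Saleur,PT08b}.

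\section{Expectation values of $\Theta$ and $J_\mu$}\label{curr}

Let $(K^0,K^1)$ be a conserved current with its vacuum expectation value subtracted, and let its charge act on particle $j$ as the matrix $\hat e_j$. We write $E_j=\cM\cosh\theta_j$ and $P_j=\cM\sinh\theta_j$. The one-particle diagonal form-factors of $K^0$ and $K^1$ are $E_j\hat e_j$ and $P_j\hat e_j$. Hence their $f^0_{\{j\}}$ are $E_je_j$ and $P_je_j$, where
\begin{equation}\label{ej}
e_j=\langle U_{wj}\Psi,\hat e_j\,U_{wj}\Psi\rangle .
\end{equation}
To lowest order in $\ep$ the conservation law reads
\begin{equation}\label{cons}
(P\cdot\ep_A)\,f^0_A[K^0]=(E\cdot\ep_A)\,f^0_A[K^1].
\end{equation}

Consider the sum over rooted trees on $A$, with edges directed towards the root,
\begin{equation}
t_A=\sum_{\text{trees}}\frac{e_{\text{root}}}{\ep_{\text{root}}}\prod_{k\to l}\varphi_{kl}\frac{\ep_l}{\ep_k}.
\end{equation}
We claim that for all non-empty $A$
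\begin{equation}\label{tree}
f^0_A[K^0]=(E\cdot\ep_A)\,t_A,\qquad f^0_A[K^1]=(P\cdot\ep_A)\,t_A .
\end{equation}
This holds for $|A|=1$. A vertex $k$ with $d$ incoming edges carries the factor $\ep_k^{d-1}$, so for $|A|\geq2$ poles come only from leaves. Removing a leaf shows that the right hand sides obey (\ref{res0}). By induction the two sides of each equation in (\ref{tree}) differ by a function of degree zero without poles, that is, by constants $a_0$ and $a_1$. Then (\ref{cons}) gives $P_ja_0=E_ja_1$ for all $j\in A$. The rapidities are distinct, so $a_0=a_1=0$, which proves the claim.

A tree contributes to the constant term only if it is a path. Thus
\begin{equation}
F^c_A[K^0]=\sum_{\text{orderings }w\text{ of }A}E_{w_1}\,\varphi_{w_1w_2}\cdots\varphi_{w_{m-1}w_m}\,e_{w_m},\qquad m=|A|,
\end{equation}
and for $K^1$ one replaces $E$ by $P$. On the other hand, expanding a cofactor in permutations gives
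\[
\rho\,\Phi^{-1}_{jk}=\sum_{w}\varphi_{w_1w_2}\cdots\varphi_{w_{m-1}w_m}\det\Phi_{N\setminus w},
\]
where $w$ runs over the self-avoiding paths from $j$ to $k$. So (\ref{main}) sums to
\begin{equation}\label{K}
\langle K^0\rangle_L\simeq\sum_{j,k}E_j\Phi^{-1}_{jk}e_k,\qquad \langle K^1\rangle_L\simeq\sum_{j,k}P_j\Phi^{-1}_{jk}e_k .
\end{equation}
For diagonal scattering, this formula and its relation to trees are known \cite{VY,BPP}.

\medskip\noindent
{\bf The case of $\Theta$:} We have $\Theta=T^{00}-T^{11}$, where $T^{00}$ is the density of energy and $T^{11}$ is the flux of momentum. Taking $e_j=E_j$ and $e_j=P_j$ in (\ref{K}) gives
\begin{equation}\label{Th}
\langle\Theta\rangle_L-\langle\Theta\rangle_\infty\simeq\cM^2\sum_{j,k}\cosh\theta_{jk}\,\Phi^{-1}_{jk}.
\end{equation}

\noindent
{\bf The case of $J_\mu$:} Now $\hat e_j=\sigma_j$ is the topological charge $\pm1$ of particle $j$. In appendix \ref{appB} we show that, in terms of the magnonic Bethe-roots,
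\begin{equation}\label{roots}
e_j=1-2\sum_{a,b}\psi^{-1}_{ab}V_{bj},\qquad \varphi_{jk}=G(\theta_{jk})-i\sum_{a,b}V_{aj}\psi^{-1}_{ab}V_{bk}.
\end{equation}

With (\ref{roots}), formulas (\ref{K}) and (\ref{Th}) are exactly the large volume solutions obtained from the NLIE in section 4 of \cite{H19}. The form-factor computation and the NLIE therefore agree for any number of solitons and antisolitons.

\section{Checking the P\'almai-Tak\'acs conjecture}\label{check}

We now compare (\ref{PT}) with the true expectation values in the sine-Gordon model. One simple fact will be used repeatedly: by (\ref{T}), a cyclic rotation of $w$ changes $U_w\Psi$ only by a phase. In particular, the mean value of $\sigma_j$ in $U_w\Psi$ equals $e_j$ for every $w$, since $j$ can be rotated to the last place and the order of the other particles is then irrelevant.

\subsection{The cases where it holds}

Let $\cO$ be neutral. Its one-particle form-factor is then regular and diagonal in the charge basis. Since $\rho_{\{j\}}=z_j$, (\ref{main}) and (\ref{PT}) coincide for $n\leq2$.

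Suppose that $\cO$ is also even under charge conjugation. Then the one-particle form-factor is a multiple of the identity. The two-particle operator $F_{jk}$ is diagonal in the basis $++$, $--$, $(+-)\pm(-+)$, which is the eigenbasis of $S_{jk}$ and of $\hat\varphi_{jk}$. By (\ref{fin}) it has a finite symmetric limit as a matrix.

For $n=3$ every pair is adjacent after a cyclic rotation. Hence $F^s_{\{j,k\}}(\Psi)$ is the average of $F^{(q)}(\{j,k\})$ with the weights $|C|^2$. By (\ref{HF}), the density $\rho_{\{j,k\}}(\Psi)=z_jz_k+(z_j+z_k)\varphi_{jk}$ is the corresponding average of $\rho^{(t)}(\{j,k\})$. The one-particle factors multiplying them do not depend on the polarization. So (\ref{PT}) agrees with (\ref{main}) for even operators up to $n=3$, which explains the results for $\Theta$ in \cite{H19}.

\subsection{A counterexample with 3 particles}

Consider the bilinear operator $\cO=J_0T^{01}-J_1T^{00}$, with vacuum expectation values subtracted from the factors. It is defined by point splitting, up to total derivatives, and it is odd under charge conjugation. Its expectation values factorize exactly \cite{Zam,SZ,Guica}:
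\[
\langle\cO\rangle=\langle J_0\rangle\langle T^{01}\rangle-\langle J_1\rangle\langle T^{00}\rangle .
\]
The factors are known independently of section \ref{fv}: three of them are conserved charges divided by $L$, and $\langle J_1\rangle$ is given in \cite{H19}. With $v_j=\tanh\theta_j$ one finds
\begin{equation}\label{JT}
\langle\cO\rangle_L=\frac1{L^2}\sum_{j<k}(v_k-v_j)(e_jE_k-e_kE_j)+O(L^{-3}).
\end{equation}
For $n=0$ and $n=1$ the expectation value vanishes in the Bethe-Yang limit.

Suppose that the conjecture holds for this operator. Then $F^{(q)}(A)=0$ for $|A|\leq1$. In a 2-particle eigenvector of total charge $Q$ one has $e_1=e_2=Q/2$, so the case $n=2$ fixes
\[
F^{(q)}(\{j,k\})=E_jE_k\,(v_k-v_j)(E_k-E_j)\,Q/2 .
\]
For $n=3$ the average of $Q$ with the weights $|C|^2$ is $e_j+e_k$, in both readings. Subtracting (\ref{PT}) from (\ref{JT}) gives
\begin{equation}\label{d3}
\langle\cO\rangle_L-\langle\cO\rangle_{PT}=\frac1{2L^2}\sum_{j<k}(v_k-v_j)(e_j-e_k)(E_j+E_k)+O(L^{-3}).
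\end{equation}

Take the branch with one Bethe-root $s+i\pi/2$, where $s$ is the real solution of $\sum_j\beta(s-\theta_j)=0$ and $\beta$ is the odd increasing function (\ref{beta}). By (\ref{roots}),
\[
e_j=1-\frac{2\beta'(s-\theta_j)}{\sum_k\beta'(s-\theta_k)} .
\]
At $\theta_1=\theta_2=0<\theta_3$ the equation for $s$ is $\beta(\theta_3-s)=2\beta(s)$, so $0<s<\theta_3-s$. Since $\beta'$ decreases with the modulus of its argument, $e_1=e_2<e_3$. The coefficient of $L^{-2}$ in (\ref{d3}) is then $v_3(e_1-e_3)(E_1+E_3)\neq0$.

By continuity the coefficient is non-zero at nearby distinct rapidities, and any such point is a limit of solutions of (\ref{BY}) as $L\to\infty$. The conjecture therefore fails for this operator.

\subsection{Counterexamples with 4 or more particles}

We return to $\Theta$. Formula (\ref{Th}) is known independently of section \ref{fv}, since it follows from $\langle\Theta\rangle_L=E/L+dE/dL$, with $E$ the energy of the state \cite{H19}. The form-factors needed in (\ref{PT}) follow from (\ref{tree}) and agree with \cite{H19}:
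\[
F^{(q)}(\{j\})=\cM^2,\qquad F^{(q)}(\{j,k\})=2\cM^2(1+\cosh\theta_{jk})\,\varphi^{(q)}_{jk}.
\]
Here $\varphi^{(q)}$ is the kernel (\ref{Phi}) of an isolated subsystem. Let $\bar\varphi^B_{kl}$ denote the kernel of the isolated subsystem $B$, averaged over its eigenvectors with the weights $|C|^2$. We expand
\[
\rho^{(t)}(B)=\prod_{j\in B}z_j\,\Big[1+\sum_{k,l\in B,\ k\neq l}\frac{\varphi^{(t)}_{kl}}{z_k}+O(\ell^{-2})\Big].
\]
By section \ref{symm} the terms of (\ref{PT}) with $|A|\geq3$ are finite, and they are of order $\ell^{-3}$. Therefore
\begin{equation}\label{PTexp}
\begin{split}
\frac{\rho\,\big(\langle\Theta\rangle_{PT}-\langle\Theta\rangle_\infty\big)}{\cM^2\,z_1\cdots z_n}={}&\sum_j\frac1{z_j}+\sum_{j<k}\frac{2(1+\cosh\theta_{jk})\,\bar\varphi^{\{j,k\}}_{jk}}{z_jz_k}\\
&+\sum_{j,k,l\ \text{distinct}}\frac{\bar\varphi^{N\setminus j}_{kl}}{z_jz_k}+O(\ell^{-3}).
\end{split}
\end{equation}
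Expanding the cofactors in (\ref{Th}) gives the same expression with every $\bar\varphi$ replaced by $\varphi$. Hence
\[
\langle\Theta\rangle_{PT}-\langle\Theta\rangle_L=\frac{\cM^2\Delta_n}{\ell^2}+O(\ell^{-3}),
\]
where
\begin{equation}\label{Delta}
\Delta_n=\sum_{j<k}\frac{2(1+\cosh\theta_{jk})\big(\bar\varphi^{\{j,k\}}_{jk}-\varphi_{jk}\big)}{\cosh\theta_j\cosh\theta_k}+\sum_{j,k,l\ \text{distinct}}\frac{\bar\varphi^{N\setminus j}_{kl}-\varphi_{kl}}{\cosh\theta_j\cosh\theta_k}.
\end{equation}

We evaluate $\Delta_n$ for $n-1$ solitons and one antisoliton as all $\theta_j\to0$. Since $S(0)$ is minus the permutation operator, $T_1$ becomes a cyclic shift, up to a sign. Its spectrum in this sector is simple, and the same holds for the subsystems. So $\Delta_n$ is continuous at $\theta=0$.

The eigenvectors at $\theta=0$ are plane waves, with amplitude $e^{i\kappa m}/\sqrt n$ for the antisoliton at place $m$ and $e^{i\kappa n}=1$. The vector $U_w\Psi$ is, up to a sign, the same plane wave along the ordering $w$.

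Put $\gamma=\pi/p$ and $g=1/(p\sin\gamma)>0$. From (\ref{SG}), at $\theta=0$,
\begin{equation}
\hat\varphi_{jk}=G(0)-gH_{jk},\qquad H=\begin{pmatrix}\cos\gamma&1\\1&\cos\gamma\end{pmatrix}\ \text{on the span of }+-,\ -+,
\end{equation}
and $H=0$ on $++$ and $--$. For two places at distance $d$, the mean value of $H$ in the plane wave is $\frac2n(\cos\gamma+\cos\kappa d)$. By (\ref{HF}), for every pair,
\begin{equation}\label{phi0}
\varphi_{jk}=G(0)-\frac{2g}n(\cos\gamma+\cos\kappa).
\end{equation}

In the first sum of (\ref{Delta}), $\bar\varphi^{\{j,k\}}_{jk}$ is the mean value of $\hat\varphi_{jk}$ in the vector which is decomposed. In reading (b) the two particles are adjacent, and the sum vanishes. In reading (a) they are at distance $k-j$. For $\kappa\neq0$ we have $\sum_{j<k}\cos\kappa(k-j)=-n/2$, so the sum equals
\[
-\frac{8g}{n}\sum_{j<k}\big[\cos\kappa(k-j)-\cos\kappa\big]=4g\big[1+(n-1)\cos\kappa\big].
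\]

In the second sum the subsystem is a ring of $n-1$ places with at most one antisoliton. Apply (\ref{phi0}) to this ring. It shows that $\varphi^{(t)}_{kl}$ is the eigenvalue of
\[
G(0)-\frac{g}{n-1}\sum_{\text{bonds of the ring}}H
\]
on the eigenvector $t$. This is also true when there is no antisoliton. So $\bar\varphi^{N\setminus j}_{kl}$ is the mean value of this operator in the $n$-particle plane wave. In both readings $n-2$ of the bonds have $d=1$, and the bond across the removed particle has $d=2$. Thus
\[
\bar\varphi^{N\setminus j}_{kl}-\varphi_{kl}=\frac{2g\,(\cos\kappa-\cos2\kappa)}{n(n-1)} .
\]
There are $n(n-1)(n-2)$ such terms. Putting $\nu=1$ for reading (a) and $\nu=0$ for reading (b), we arrive at
\begin{equation}\label{final}
\Delta_n\big|_{\theta=0}=\frac{2}{p\sin\frac\pi p}\Big\{(n-2)(\cos\kappa-\cos2\kappa)+2\nu\big[1+(n-1)\cos\kappa\big]\Big\}.
\end{equation}

Choose $\kappa=2\pi/n$. For $n=3$ both terms vanish, in agreement with the check of \cite{H19}. For $n\geq4$ we have $\cos\kappa\geq0$ and $\cos\kappa>\cos2\kappa$, so (\ref{final}) is strictly positive. For instance $\Delta_4=8g$ in reading (a), and $\Delta_4=4g$ in reading (b). As before, the discrepancy persists at nearby distinct rapidities, which are limits of solutions of (\ref{BY}). We have proved the following.

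\medskip\noindent
\emph{For every $p>1$ and every $n\geq4$ there are $n$-particle states in which (\ref{PT}), in either reading, gives a wrong expectation value of $\Theta$ at order $L^{-2}$.}

\section{Comments on some subtle points}\label{comm}

\subsection{The order of rapidities}

Suppose that another ordering $w_0$ is taken as the reference in (\ref{U}). Then $U_w$ is replaced by $U_wU_{w_0}^{-1}$, and $\Psi$ by $U_{w_0}\Psi$. The functions $f_A$ and $\Lambda_k$ do not change, so (\ref{main}) is invariant under permutations of the particles.

The failure of reading (b) shows that the ordering is not the only defect of (\ref{PT}). The conjecture lets each subsystem scatter with its own transfer matrix. According to (\ref{res}) and (\ref{main}), the relevant kernels are those of the whole state. The conjecture also drops the matrix elements of $F_w$ between different eigenvectors of a subsystem, which are kept in (\ref{fA}).

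\subsection{The range of validity}

Finiteness and the summation formula (\ref{sumf}) are consequences of the form-factor axioms. The identification of (\ref{main}) with the expectation value uses in addition (\ref{V1}) and (\ref{V2}), which we have not derived from a microscopic construction of the field theory. For $\Theta$ and $J_\mu$ it is confirmed independently by the NLIE.

The genericity condition excludes the situations in which (\ref{V1}) needs additional disconnected terms, the standard example being a particle exactly at rest in both states \cite{PT08b,PaT}. Our derivation of (\ref{main}) does not cover these states.

\section{Summary and conclusion}\label{sum}

We have shown that the kinematical poles of near diagonal form-factors are governed by the commuting transfer matrices of the full multi-particle state. This gives a proof that symmetric diagonal form-factors are finite in non-diagonally scattering theories. Together with the usual finite volume assumptions, it also gives the Bethe-Yang limit (\ref{main}) of the expectation values of local operators. For $\Theta$ and $J_\mu$ the agreement between the bootstrap and the NLIE, known for mixed soliton-antisoliton states up to 3 particles, now holds for all particle numbers.

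The P\'almai-Tak\'acs formula agrees with (\ref{main}) up to 2 particles, and up to 3 particles for operators which are even under charge conjugation. Applications within this range, such as \cite{BT}, are unaffected. Beyond it the formula is false in general, and (\ref{main}) should be used in form-factor expansions of thermal or post-quench averages. The exponentially small corrections to (\ref{main}) remain to be expressed in terms of form-factors.

\appendix

\section{Determinant identities}\label{appA}

Let $\Xi$ be any matrix with off-diagonal elements $-\varphi_{jk}$. By (\ref{res0}), the lemma applies to the $f^0_A$ with $y_k=-(\Xi\ep)_k$. The resulting $c_D$ are holomorphic and homogeneous of degree zero, hence constant:
\begin{equation}\label{A1}
f^0_A=\sum_{D\subset A}c_D\prod_{k\in A\setminus D}\frac{-(\Xi\ep_A)_k}{\ep_k}.
\end{equation}
The constant term of $\prod_{k\in B}(\Xi\ep_A)_k/\ep_k$ is the permanent of the principal submatrix $\Xi_B$. Therefore
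\begin{equation}\label{A2}
F^c_A=\sum_{D\subset A}(-1)^{|A\setminus D|}\,c_D\,\per\Xi_{A\setminus D}.
\end{equation}
For a non-empty set $R$ one has the classical identity of Muir,
\[
\sum_{B\subset R}(-1)^{|B|}\per\Xi_B\,\det\Xi_{R\setminus B}=0 .
\]
To see it, expand in permutations of $R$. A cycle of length $m$ has the sign $(-1)^m$ if it lies in $B$ and $(-1)^{m-1}$ if it lies in $R\setminus B$, and the two choices cancel. With this identity (\ref{A2}) is inverted as
\begin{equation}\label{A3}
c_A=\sum_{C\subset A}F^c_C\,\det\Xi_{A\setminus C}.
\end{equation}
For $\Xi=\Phi$, (\ref{A1}) is (\ref{N0}), and (\ref{A3}) with $A=N$ gives the first form of (\ref{main}).

The passage to the second form is analogous to the purely elastic case \cite{PT08b}. Fix $A$, and choose the diagonal of $\Xi$ so that the rows of $\Xi_A$ sum to zero. Then $\Xi_A$ is the Laplacian ${\cal L}^A$ of the complete graph on $A$ with weights $\varphi_{jk}$. At equal $\ep_j$ only $D=A$ survives in (\ref{A1}), so
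\begin{equation}\label{A4}
F^s_A=\sum_{C\subset A}F^c_C\,\det{\cal L}^A_{A\setminus C}.
\end{equation}

We now use the matrix-tree theorem \cite{Chaiken}. It states that the minor of a Laplacian obtained by deleting the rows and columns of a set of vertices is the weighted sum of the spanning forests in which each tree contains exactly one of these vertices. Add a vertex $*$, joined to each $j\in N$ with weight $z_j$. Then $\det\Phi_{\bar C}$ is the sum over the forests rooted at $C\cup\{*\}$. Sorting them by the set $A$ covered by the trees rooted in $C$ gives
\[
\det\Phi_{\bar C}=\sum_{A\supset C}\det{\cal L}^A_{A\setminus C}\ \rho_{\bar A}(\Psi).
\]
Together with (\ref{A4}) this proves the second form of (\ref{main}).

\section{Formulas from the algebraic Bethe Ansatz}\label{appB}

We use the standard diagonalization of the soliton transfer matrix (see appendix B of \cite{H19}), with the pure soliton state as reference and a twist $e^{i\alpha\sigma}$ in the auxiliary space. The twist multiplies the operator $U_{jw}T_jU_{jw}^{-1}$ by $e^{i\alpha\sigma_j}$. The eigenvalues and the Bethe-equations are
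\begin{equation}\label{B1}
\Lambda_j=e^{i\alpha}\prod_{k\neq j}S_0(\theta_{jk})\prod_a\frac1{B_0(\lambda_a-\theta_j)},
\end{equation}
\begin{equation}\label{B2}
\prod_kB_0(\lambda_a-\theta_k)\prod_{b\neq a}\frac{B_0(\lambda_b-\lambda_a)}{B_0(\lambda_a-\lambda_b)}=e^{2i\alpha}.
\end{equation}

Let $V_{aj}=(\ln B_0)'(\lambda_a-\theta_j)$, and let $\psi_{ab}$ be the derivative with respect to $\lambda_b$ of the logarithm of the left hand side of (\ref{B2}). These are the matrices $V$ and $\psi$ of \cite{H19}. The matrix $\psi$ is symmetric and, as there, we take it to be invertible. Differentiating (\ref{B2}) gives
\[
\frac{\partial\lambda_a}{\partial\theta_k}=\sum_b\psi^{-1}_{ab}V_{bk},\qquad \frac{\partial\lambda_a}{\partial\alpha}=2i\sum_b\psi^{-1}_{ab}.
\]
By first order perturbation theory, $e_j=-i\,\partial_\alpha\log\Lambda_j$ at $\alpha=0$. Inserting the two derivatives into this relation and into $\varphi_{jk}=i\,\partial_k\log\Lambda_j$ gives (\ref{roots}).

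Finally, for real $s$ one has $B_0(s+i\pi/2)=e^{-i\beta(s)}$, where, with $\gamma=\pi/p$,
\begin{equation}\label{beta}
\beta(s)=2\arctan\Big(\tanh\frac sp\,\cot\frac\gamma2\Big),\qquad
\beta'(s)=\frac{2\sin\gamma}{p\,\big(\cosh\frac{2s}p-\cos\gamma\big)} .
\end{equation}
For a single root $\lambda_1=s+i\pi/2$ this gives $V_{1j}=-i\beta'(s-\theta_j)$ and $\psi_{11}=\sum_jV_{1j}$.

\end{document}
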